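\documentclass{amsart}
\usepackage{amssymb}

\renewcommand\phi{\varphi}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathrm e}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\cQ{\mathcal Q}
\newcommand\bz{\mathbf z}
\newcommand\fa{\mathfrak a}
\newcommand\fn{\mathfrak n}
\newcommand\fu{\mathfrak u}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\Span{span}
\renewcommand\theenumi{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

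\begin{document}

\title[Hodge numbers and systems of zigzags]{Variations of Hodge structures on the punctured projective line and systems of zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fedorov, the Hodge numbers of a hypergeometric connection can be read off from a zigzag determined by its exponents. We extend this formula to every irreducible complex polarizable variation of Hodge structures on a punctured projective line, rigid or not. The zigzag becomes a system of zigzags subject to majorization inequalities. If the local monodromies away from $0$ and $\infty$ are pseudo-reflections, we prove the converse, so we find all the Hodge invariants that occur. For arbitrary local monodromy we determine the possible Hodge numbers in terms of an explicit piecewise polynomial function. The proofs rest on a classification of variations by linear algebra data.
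\end{abstract}

\maketitle

\section{Introduction}
Choose distinct points $z_1,\ldots,z_N\in\C^*$ and numbers
\[
\alpha_1,\ldots,\alpha_h,\quad\beta_1,\ldots,\beta_h,\quad\gamma_1,\ldots,\gamma_N\ \in[0,1).
\]
Write $\E(x)=\exp(2\pi\sqrt{-1}x)$. Consider irreducible rank $h$ bundles with connection on $\P^1-\{0,z_1,\ldots,z_N,\infty\}$ whose local monodromy has eigenvalues $\E(\alpha_j)$ at $0$, has eigenvalues $\E(-\beta_j)$ at $\infty$, and is a pseudo-reflection of determinant $\E(\gamma_i)$ at $z_i$.

For $N=1$ these are the hypergeometric connections~\cite{BH}. They are rigid, so each of them carries a complex polarizable variation of Hodge structures (CPVHS). Fedorov~\cite{Fed} proved, as conjectured by Corti and Golyshev~\cite{CG}, that up to a shift the Hodge number $h^p$ counts how often the zigzag
\begin{equation}\label{eq:hyp}
s\longmapsto\#\{j:\alpha_j\le s\}-\#\{j:\beta_j\le s\}
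\end{equation}
climbs from a value $<p$ to a value $\ge p$.

For $N\ge2$ the connections usually have moduli. In general only some of them carry a CPVHS, and the local monodromy no longer determines the Hodge numbers. The question becomes which Hodge numbers occur. Here is the answer in the case that is simplest to state.

\begin{theorem*}
Let the $2h$ numbers $\alpha_j,\beta_j$ be distinct. There is an irreducible CPVHS with the above local monodromy and with Hodge numbers $h^p$ if and only if there are step functions $\rho_1\ge\ldots\ge\rho_N:\R/\Z\to\Z$ and real numbers $c_i\in\gamma_i+\Z$ with the following properties.
\begin{enumerate}
\item At each $\alpha_j$ one of the functions goes up by one, at each $\beta_j$ one of them goes down by one, and there are no other jumps.
\item For each $i<N$ the functions $\rho_i$ and $\rho_{i+1}$ agree on some interval.
\item For every non-empty $I\subset\{1,\ldots,N\}$ we have
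$\sum_{i\in I}c_i\le\int_0^1(\rho_1+\ldots+\rho_{|I|})\,ds$,
with equality exactly when $|I|=N$.
\item There are $h^p$ jumps from $p-1$ to $p$ in total.
\end{enumerate}
\end{theorem*}

This is a special case of Theorems~\ref{th:nec} and~\ref{th:refl} below. These make no assumption on the exponents. They also give the limit Hodge invariants, the degrees of the Hodge bundles, and the number of moduli. Theorem~\ref{th:gen} removes the assumption about pseudo-reflections: it determines the Hodge numbers of all CPVHS on a punctured line with any prescribed local eigenvalues. For generic exponents it also decides which Jordan types occur for irreducible variations. We do not obtain a numerical criterion for this last question when the exponents are special and the monodromies are not pseudo-reflections.

The earlier extensions of Fedorov's theorem that we know concern hypergeometric or rigid systems. Martin~\cite{Mar} gave a second proof and found the invariants at $z=1$. Sabbah and Yu~\cite{SY} treated confluent equations, and Qin and Xu~\cite{QX} described the filtration itself for rational exponents. See~\cite{RS} for several variables. Dettweiler and Sabbah~\cite{DS} compute the Hodge invariants of any rigid local system recursively. Without rigidity, the existence problem with a single non-zero Hodge number is the multiplicative Horn problem, solved in~\cite{AW,Bel}. Existence of systems of Hodge bundles on compact curves of higher genus is studied in~\cite{BGGH}, and motives of their parabolic analogues in~\cite{Do}.

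We do not use middle convolution. We start from Simpson's correspondence~\cite{Sim} and apply a kind of Mellin transform to the Higgs bundle. The result is a vector space with an automorphism and some filtrations, subject to a stability condition (Theorem~\ref{th:lin}). Several ideas are borrowed. Hodge numbers of Mellin transforms appear in Terasoma's work~\cite{Ter}, and the effect of Kummer twists on Hodge invariants is computed in~\cite{DS}. Section~\ref{sect:par} is an elementary form of the coherent-constructible correspondence for $\P^1$, cf.~\cite{FLTZ}. Our stability is analogous to weak admissibility of filtered isocrystals, and Theorem~\ref{th:refl} is analogous to the theorem of Fontaine and Rapoport~\cite{FR}. The varieties of Section~\ref{sect:refl} are variants of Lusztig varieties, cf.~\cite{BHL}. Differentiating a volume function along roots, as in Theorem~\ref{th:gen}, goes back to Heckman~\cite{Hec}.

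\section{Main results}\label{sect:main}
By a \emph{variation} we mean a CPVHS (see~\cite[Sect.~2.2]{Fed}) on the complement of a finite set in $\C^*$. We identify it with its restrictions to smaller sets of this kind. Every variation is a direct sum of variations with irreducible connections~\cite{Del}. A \emph{Kummer variation} is a variation of rank one defined on all of $\C^*$.

\subsection{Local Hodge invariants}
Let $V$ be a variation and let $t$ be a coordinate at $x\in\P^1$. The eigenvalues of the local monodromy $T_x$ have absolute value one. Let $V_x^a$ be the Deligne lattice on whose fiber $t\nabla_{d/dt}$ has eigenvalues in $[a,a+1)$. For $\gamma\in[0,1)$ the space $V_x^{-\gamma}/V_x^{>-\gamma}$ corresponds to the eigenvalue $\E(\gamma)$ of $T_x$. Take its associated graded space for the Hodge filtration, and let $\nu^p_{x,\gamma}$ be the dimension of the part of degree $p$. The \emph{spectrum} of $V$ is the collection of the $\nu^p_{x,\gamma}$ with $x\in\{0,\infty\}$ or $\gamma\ne0$. It determines the Hodge numbers $h^p=\sum_\gamma\nu^p_{0,\gamma}$ and the eigenvalues of all $T_x$.

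On this graded space $t\nabla_{d/dt}+\gamma$ induces an operator of degree $-1$. Decompose it into homogeneous Jordan blocks. A Jordan block occupying the degrees $p+1,\ldots,q$ is called a \emph{block $(\gamma;p,q)$ of $V$ at $x$}. The numbers of blocks are the local Hodge invariants of~\cite{DS,Fed}.

At the points $x\in\C^*$ we record only the vanishing cycles. To a block $(\gamma;p,q)$ at such a point we attach the \emph{triples}
\[
\begin{cases}
(x,\ p+\gamma+l,\ l),\quad 0\le l<q-p,&\text{if }\gamma\ne0,\\
(x,\ p+1+l,\ l),\quad 0\le l<q-p-1,&\text{if }\gamma=0.
\end{cases}
\]
We get an unordered list of $N=\sum_{x\in\C^*}\rk(T_x-1)$ triples $(z_i,c_i,l_i)$. It is a union of \emph{strings} $(x,c,0),(x,c+1,1),\ldots,(x,c+k,k)$. The points $z_i$ are distinct if and only if all non-trivial $T_x$ with $x\in\C^*$ are pseudo-reflections, and then $\det T_{z_i}=\E(c_i)$. An irreducible variation with $N=0$ is a Kummer variation.

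\subsection{Systems of zigzags}
A step function on $\R$ is a function that is locally constant outside a locally finite set. Its values on that set are ignored.

A \emph{system of zigzags} is a tuple $\rho=(\rho_1,\ldots,\rho_N)$, $N\ge1$, of step functions $\R\to\Z$ that are permuted by the translation $s\mapsto s+1$. We identify two systems if for every $s$ they give the same unordered list of pairs $(\rho_i(s-),\rho_i(s+))$. The system is \emph{connected} if there is no non-empty proper subset $I$ such that $\rho_i>\rho_j$ everywhere for all $i\in I$, $j\notin I$. Set
\[
\lambda_k:=\int_0^1\bigl(\text{the $k$-th largest of }\rho_1(s),\ldots,\rho_N(s)\bigr)\,ds
\]
and
\[
d(\rho):=\#\{(i,j,s):0\le s<1,\ \rho_i(s-)\le\rho_j(s-),\ \rho_i(s+)>\rho_j(s+)\}.
\]

\begin{definition}
A \emph{type} $\tau$ consists of a system of $N$ zigzags and a list of $N$ triples $(z_i,c_i,l_i)$ that is a union of strings. It is \emph{admissible} if $\rho$ is connected and non-constant, and
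\begin{equation}\label{eq:maj}
\sum_{i=1}^Nc_i=\sum_{i=1}^N\lambda_i,\qquad\sum_{i\in I}c_i<\lambda_1+\ldots+\lambda_{|I|}\quad\text{for }0<|I|<N.
\end{equation}
\end{definition}

\begin{definition}\label{def:type}
A variation $V$ \emph{has type $\tau$} if the following conditions hold.
\begin{enumerate}
\item Its triples are those of $\tau$.
\item Its blocks at $0$ and $\infty$ correspond bijectively to the jumps of the $\rho_i$ in $[0,1)$. An upward jump from $p$ to $q$ at $s$ gives a block $(s;p,q)$ at $0$. A downward jump from $q$ to $p$ at $s$ gives a block $(-s\bmod1;p,q)$ at $\infty$.
\item The parabolic degree (see Section~\ref{sect:Higgs}) of its $p$-th Hodge bundle is
\[
\int_0^1\#\{i:\rho_i(s)\ge p\}\,ds-\int_{p-1}^p\#\{i:c_i>u\}\,du.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:nec}
Every irreducible variation other than a Kummer variation has a unique type, and this type is admissible. In particular,
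\[
h^p=\#\{(i,s):0\le s<1,\ \rho_i(s-)<p\le\rho_i(s+)\}.
\]
\end{theorem}

\begin{theorem}\label{th:refl}
Let $\tau$ be an admissible type with distinct points $z_1,\ldots,z_N$. Then irreducible variations of type $\tau$ exist. Their isomorphism classes are parameterized by a smooth irreducible variety of dimension $d(\rho)-N+1$.
\end{theorem}

Both theorems are proved in Section~\ref{sect:refl}. If the $\alpha_j$ and $\beta_j$ are all distinct, then the zigzags jump one at a time and by one unit. We may then arrange that $\rho_1\ge\ldots\ge\rho_N$, and we get the theorem of the introduction.

\begin{example}
For $N=1$, condition (b) of Definition~\ref{def:type} forces $\rho_1$ to be the function~\eqref{eq:hyp} plus a constant, and~\eqref{eq:maj} gives $c_1=\int_0^1\rho_1\,ds$. Thus Theorem~\ref{th:nec} contains Theorems~1 and~3 of~\cite{Fed}.
\end{example}

\begin{example}
Let $h=N=2$ and let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be distinct, as in the theory of the sixth Painlev\'e equation. On the four arcs of $\R/\Z$ the gap $\rho_1-\rho_2$ of a connected system takes the values $(0,1,0,1)$ or $(0,1,2,1)$, up to rotation. The inequalities in~\eqref{eq:maj} become $|c_1-c_2|<\int_0^1(\rho_1-\rho_2)\,ds$. An admissible type gives a curve of variations in the first case and a single variation in the second.
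\end{example}

\subsection{Arbitrary local monodromy}\label{sect:spline}
Fix an admissible type $\tau$. Let $s_1<\ldots<s_m$ be the points of $[0,1)$ where $\rho$ jumps, and set $s_{k+m}=s_k+1$. Let $\rho^{(k)}\in\Z^N$ be the value of $\rho$ on $(s_k,s_{k+1})$, and put $\delta_k=s_{k+1}-s_k$.

For $v\in\Z^N$ define a filtration of $\C^N$ by $F_v^p=\Span\{e_i:v_i\ge p\}$. Let $\Fl_k$ be the flag variety containing $F_{\rho^{(k)}}$, so $\Fl_0=\Fl_m$. Let $\Omega_k\subset\Fl_{k-1}\times\Fl_k$ be the closure of the $\GL_N$-orbit of $(F_{\rho^{(k-1)}},F_{\rho^{(k)}})$. Let $T\subset\GL_N$ be the diagonal torus and set $\xi_i=-c_1^T(\C e_i)$. Denote by $S_k(v,v')\in\Z[\xi_1,\ldots,\xi_N]$ the restriction of the equivariant class of $\Omega_k$ to the point $(F_v,F_{v'})$. This is a specialization of a double Schubert polynomial.

Below, $v_k$ runs over the distinct permutations of the vector $\rho^{(k)}$ for $1\le k\le m$, and $v_0=v_m$. Inside the affine space $H=\{y\in\R^N:\sum y_i=\sum\lambda_i\}$ the \emph{walls} are the hyperplanes
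\[
\sum_{i\in I}y_i=\sum_{k=1}^m\delta_k\sum_{i\in I}v_{k,i},\qquad0<|I|<N.
\]
We define a function $\vol_\rho$ on $H$ by its Laplace transform:
\begin{equation}\label{eq:laplace}
\int_He^{\langle y,\xi\rangle}\vol_\rho(y)\,dy=\sum_{v_1,\ldots,v_m}\ \prod_{k=1}^m\frac{S_k(v_{k-1},v_k)\,e^{\delta_k\langle v_k,\xi\rangle}}{\prod_{v_{k,i}>v_{k,j}}(\xi_i-\xi_j)}.
\end{equation}
We will see that $\vol_\rho$ exists, has compact support, and is polynomial on each chamber cut out by the walls.

Number the triples so that the pairs $(c_i,l_i)$ are non-decreasing in the lexicographic order. Using the same order, set
\[
\Delta:=\{(i,j):i<j,\ z_i=z_j,\ (c_j,l_j)\le(c_i+1,l_i)\}.
\]
Away from the walls define
\[
P_\tau:=\prod_{(i,j)\in\Delta}\Bigl(\frac\partial{\partial y_i}-\frac\partial{\partial y_j}\Bigr)\vol_\rho.
\]
We call the admissible type $\tau$ \emph{effective} if $c=(c_1,\ldots,c_N)$ is a limit of points $y$ off the walls with $y_1<\ldots<y_N$ and $P_\tau(y)\ne0$. Note that conditions (a) and (b) of Definition~\ref{def:type} assign a spectrum to every type.

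\begin{theorem}\label{th:gen}
\leavevmode
\begin{enumerate}
\item The type of an irreducible non-Kummer variation is effective.
\item Let $\tau$ be an admissible type such that $c$ lies on no wall. An irreducible variation of type $\tau$ exists if and only if $P_\tau$ is not identically zero near $c$.
\item The spectra of variations, with arbitrary exponents, are exactly the finite sums of spectra of effective types and spectra of Kummer variations.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sect:gen}.

\subsection{Linear data}
A \emph{linear datum} $(W,Z,F,G)$ consists of
\begin{itemize}
\item a non-zero finite-dimensional vector space $W$ with an automorphism $Z$;
\item a step function $s\mapsto F^\bullet(s)$ with values in finite decreasing $\Z$-filtrations of $W$, such that $F(s+1)=Z^{-1}F(s)$;
\item a finite increasing right-continuous filtration $(G_u)_{u\in\R}$ by $Z$-invariant subspaces, such that the nilpotent part of $Z$ maps $G_u$ into $G_{u-1}$.
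\end{itemize}
For a $Z$-invariant subspace $W'$, with the induced filtrations, set
\[
\deg W':=\int_0^1\sum_pp\dim\gr^p_{F(s)}W'\,ds-\sum_uu\dim\gr^G_uW'.
\]
The degree of a quotient is defined in the same way, and degree is additive. The datum is \emph{stable} if $\deg W=0$ and $\deg W'<0$ for all invariant $W'\ne0,W$. It is \emph{semistable} if the same holds with non-strict inequalities.

A linear datum has a type, with $N=\dim W$. A basis splitting both $F(s-)$ and $F(s+)$ gives the list of pairs $(\rho_i(s-),\rho_i(s+))$. For each generalized eigenspace $W_x$ of $Z$, the operator $Z-x$ induces an operator of degree $-1$ on $\gr^GW_x$. A Jordan block of this operator in degrees $c,\ldots,c+k$ gives the string $(x,c,0),\ldots,(x,c+k,k)$.

\begin{theorem}\label{th:lin}
There is a type-preserving bijection between the isomorphism classes of irreducible non-Kummer variations and the isomorphism classes of stable linear data with non-constant $F$.
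\end{theorem}

We prove this first, in Sections~\ref{sect:par} and~\ref{sect:lin}.

\section{Parabolic modules}\label{sect:par}
Set $R=\C[z,z^{-1}]$ and $K=\C(z)$. A \emph{parabolic structure} at $x\in\P^1$ on a finite-dimensional $K$-vector space $E$ is a decreasing left-continuous family of $\cO_x$-lattices $E_x^a$, $a\in\R$, with $E_x^{a+1}=tE_x^a$. We write $\gr_x^aE=E_x^a/E_x^{>a}$ and $\ord_xe=\max\{a:e\in E_x^a\}$.

A \emph{parabolic module} is a finitely generated $R$-module $M$, possibly with torsion, with parabolic structures on $M\otimes K$ at $0$ and $\infty$. Morphisms preserve the lattices, and submodules get the induced structures. Let $M(s)$ be the coherent sheaf on $\P^1$ that extends $M$ by the lattices $M_0^{-s}$ and $M_\infty^s$. Then $H^0(M(s))\subset M$ and $H^0(M(s+1))=z^{-1}H^0(M(s))$. Put $M^\circ(s)=M(s-)\cap M(s+)$. We have an exact sequence
\begin{equation}\label{eq:MV}
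0\to M^\circ(s)\to M(s-)\oplus M(s+)\to M(s)\to0,
\end{equation}
and $M(s+)/M^\circ(s)=\gr_0^{-s}M$, $M(s-)/M^\circ(s)=\gr_\infty^sM$. The word \emph{generic}, applied to $s$, means outside a suitable finite union of cosets of $\Z$.

Let $R(\alpha,\beta)$ be the free module with one generator $e$, where $\ord_0e=-\alpha$ and $\ord_\infty e=\beta$.

\begin{lemma}\label{lm:split}
A parabolic module $M$ is a direct sum of a torsion module and modules $R(\alpha,\beta)$. The following conditions are equivalent:
\begin{enumerate}
\item $\alpha<\beta$ for all the summands;
\item $M$ is generated by the spaces $H^0(M(s))$ with generic $s$;
\item $H^1(M^\circ(s))=0$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split off the torsion. What remains is a bundle $\bigoplus\cO(n_i)$ with weighted flags in the fibers at $0$ and $\infty$. A map $\cO(n)\to\cO(n')$ with $n<n'$ can take arbitrary values at these two points. So after an automorphism both flags are compatible with the isotypic decomposition. In each isotypic summand the two flags have a common adapted basis. This gives the decomposition.

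For $M=R(\alpha,\beta)$ the space $H^0(M(s))$ has the basis $\{z^ke:\alpha\le s+k\le\beta\}$, and $\dim H^1(M^\circ(s))=\#\{k:\beta\le s+k\le\alpha\}$. The equivalence follows.
\end{proof}

We call $M$ \emph{positive} if these conditions hold. Let $W$ be a finite-dimensional $R$-module on which $z$ acts by $Z$. A \emph{periodic family} is a step function $s\mapsto U(s)$ with values in subspaces of $W$ such that $U(s+1)=Z^{-1}U(s)$.

\begin{lemma}\label{lm:ccc}
Consider the category of pairs $(M,\pi)$, where $M$ is positive and $\pi:M\to W$ is an $R$-linear map that is injective on $H^0(M(s))$ for every $s\in\R$. The rule $U(s)=\pi H^0(M(s))$ is an equivalence of this category with the set of periodic families, ordered by inclusion. There are functorial isomorphisms
\begin{equation}\label{eq:gr}
\gr_0^{-s}M\simeq\frac{U(s+)}{U(s-)\cap U(s+)},\qquad\gr_\infty^sM\simeq\frac{U(s-)}{U(s-)\cap U(s+)}.
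\end{equation}
Also $\pi(M)=\sum_sU(s)$, and $\pi$ embeds the torsion of $M$ into $\bigcap_sU(s)$.
\end{lemma}
\begin{proof}
Given $U$, choose points $s_k$ with $s_{k+m}=s_k+1$ that include all the jumps. Let $U_k$ be the value of $U$ on $(s_k,s_{k+1})$. Let $M=M_U$ be the colimit of the diagram
\begin{equation}\label{eq:diagram}
\cdots\to U_{k-1}\leftarrow U_{k-1}\cap U_k\to U_k\leftarrow\cdots,
\end{equation}
with its natural map $\pi$ to $W$. The maps $Z:U_k\to U_{k-m}$ make it a finitely generated $R$-module.

Let $M_{\le k}$ and $M_{\ge k}$ be the colimits of the two halves of the diagram ending at $U_k$. All the arrows are injective, so these embed into $M$ and intersect in $U_k$. They are finitely generated over $\C[z]$ and $\C[z^{-1}]$ respectively, and each generates $M$ over $R$. For $s\in(s_k,s_{k+1})$ we take them as the modules of sections of $M(s)$ over $\P^1-\{\infty\}$ and $\P^1-\{0\}$. This defines the parabolic structures. Then $H^0(M(s))=U_k$, so $M$ is positive.

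For any positive $M$, the sequence~\eqref{eq:MV} stays exact on global sections. Hence a map $\pi$ that is injective on $H^0(M(s\pm))$ is injective on $H^0(M(s))$ if and only if $\pi H^0(M^\circ(s))=U(s-)\cap U(s+)$. This holds for $M_U$ by construction.

Conversely, let $(M,\pi)$ be an object of our category. By the last paragraph, the spaces $H^0(M^\circ(s_k))$ and $H^0(M(s_k+))$ form the diagram~\eqref{eq:diagram}, where now the $s_k$ include the jumps of $M$. We claim that the map from the colimit of these spaces to $M$ is an isomorphism of parabolic modules. This can be checked on the summands of Lemma~\ref{lm:split}. For a torsion module the diagram is constant. For $R(\alpha,\beta)$ it is the direct sum of the lines $\C z^je$, each placed on the non-empty interval $(\alpha-j,\beta-j)$. In both cases the claim is clear.

An inclusion of families induces a morphism of colimits. A morphism of pairs is unique because it is determined on the spaces $H^0(M(s))$. The isomorphisms~\eqref{eq:gr} follow from $H^1(M^\circ(s))=0$. The last assertion holds because the spaces $H^0(M(s))$ span $M$ and each of them contains the torsion.
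\end{proof}

\section{Proof of Theorem~\ref{th:lin}}\label{sect:lin}
\subsection{Graded Higgs bundles}\label{sect:Higgs}
A \emph{graded Higgs bundle} is a finite-dimensional graded $K$-vector space $E=\bigoplus E^p$ with the following structures. Each $E^p$ has a parabolic structure at every $x\in\P^1$. The lattices $E_x^0$ are the stalks of a vector bundle, and for almost all $x$ the jumps are integers. There is a $K$-linear map $w$ of degree $-1$ such that $w\,dz/z$ is logarithmic. This means that $wE_x^a\subset E_x^a$ for $x=0,\infty$ and $wE_x^a\subset E_x^{a-1}$ for $x\in\C^*$.

The \emph{parabolic degree} $\deg E$ is the degree of this vector bundle plus the sum $\sum_x\sum_{0\le a<1}a\dim\gr^a_xE$. Thus a line $Ke$ has degree $\sum_x\ord_xe$. We call $E$ \emph{stable} if $\deg E=0$ and every graded $w$-invariant subspace other than $0$ and $E$ has negative degree.

We use Simpson's correspondence in the following form; see the main theorem and Theorem~8 of~\cite{Sim}, and~\cite{Sch,SS} for the comparison of growth conditions with Deligne lattices. \emph{Passing to the associated graded of $(V,\nabla,V_x^a)$ for the Hodge filtration gives a bijection between isomorphism classes of irreducible variations and of stable graded Higgs bundles.} The blocks of $V$ at $x$ are then the Jordan blocks of the residue of $w\,dz/z$ on the spaces $\gr_x^{-\gamma}E$. Kummer variations correspond to lines $Ke$ with $\ord_xe=0$ for all $x\in\C^*$.

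For $u\in[p-1,p)$ we introduce the parabolic modules
\begin{gather*}
E^p_u:=\{e\in E^p:\ord_xe\ge p-1-u\text{ for all }x\in\C^*\},\\
E^p_{<p}:=\bigcup_{u<p}E^p_u,\qquad D^p:=\{e\in E^p_{p-1}:we\in E^{p-1}_{<p-1}\}.
\end{gather*}
The Riemann--Roch formula gives
\begin{equation}\label{eq:degE}
\deg E^p=\int_{p-1}^p\int_0^1\chi(E^p_u(s))\,ds\,du.
\end{equation}
For an invariant subspace $W'$ of a linear datum, summation by parts gives
\begin{equation}\label{eq:degW}
\deg W'=\sum_p\int_{p-1}^p\int_0^1\Bigl(\dim(F^p(s)\cap W')-\dim\frac{W'}{G_u\cap W'}\Bigr)ds\,du.
\end{equation}

\subsection{From linear data to Higgs bundles}\label{sect:toHiggs}
Let $(W,Z,F,G)$ be stable, with $F$ non-constant. We claim that
\begin{equation}\label{eq:two}
G_p\cap\bigcap_sF^p(s)=0,\qquad G_{<p-1}+\sum_sF^p(s)=W.
\end{equation}
Both left-hand sides are $Z$-invariant. The first has degree $\ge0$, and the quotient by the second has degree $\le0$. If the claim failed, stability would force this subspace or this quotient to be all of $W$. Then $\deg W=0$ would force $F$ to be constant.

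Let $(M^p,\pi)$ correspond to the family $F^p$ by Lemma~\ref{lm:ccc}. The inclusions $F^p\subset F^{p-1}$ give morphisms $w:M^p\to M^{p-1}$ with $\pi w=\pi$. We have $M^p=0$ for $p\gg0$ and $M^p=W$ for $p\ll0$. By~\eqref{eq:two}, the submodule $\pi^{-1}(G_p)\subset M^p$ is torsion-free and $M^p\to W/G_{<p-1}$ is onto.

Set $E^p=M^p\otimes K$. It has parabolic structures at $0$ and $\infty$. We define those at $x\in\C^*$ by
\begin{equation}\label{eq:Eu}
E^p_u=\pi^{-1}(G_u)\subset M^p,\qquad p-1\le u<p.
\end{equation}
After localizing at $x$ we have $tG_u\subset G_{u-1}$ for $t=z-x$. Hence $tE^p_{<p}\subset E^p_{p-1}$ and $twE^p_u\subset E^{p-1}_{u-1}$ at $x$. So $E$ is a graded Higgs bundle.

Since $\pi^{-1}(G_{p-1})\subset M^{p-1}$ is torsion-free, we get $D^p=\pi^{-1}(G_{<p-1})\subset M^p$. Therefore $w$ and $\pi$ induce isomorphisms
\begin{equation}\label{eq:quot}
M^p/D^p\simeq M^{p-1}/E^{p-1}_{<p-1}\simeq W/G_{<p-1}.
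\end{equation}
The first of them says that
\begin{equation}\label{eq:push}
M^{p-1}=(M^p\oplus E^{p-1}_{<p-1})\big/\{(e,-we):e\in D^p\}.
\end{equation}
By~\eqref{eq:quot} and induction on $p$ we also have
\begin{equation}\label{eq:G}
G_u=\pi(E^p_u)+\sum_{q<p}\pi(E^q_{<q}),\qquad p-1\le u<p.
\end{equation}
Formulas~\eqref{eq:push} and~\eqref{eq:G} show that $E$ determines the linear datum.

Let us compare the types. For $p-1<u<p$ we have $\gr^G_uW_x=\gr_x^{p-1-u}E^p$. The space $\gr^G_{p-1}W_x=(E^p_{p-1}/D^p)_x$ is the quotient of $\gr^0_xE^p$ by the kernel of the residue. In both cases $Z-x$ corresponds to $tw$, a non-zero multiple of the residue. This gives condition (a) of Definition~\ref{def:type}. Condition (b) follows from~\eqref{eq:gr}, using a basis that splits $F(s-)$ and $F(s+)$. Finally, for generic $s$,
\begin{equation}\label{eq:chi}
\chi(E^p_u(s))=\dim F^p(s)-\dim W/G_u.
\end{equation}
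With~\eqref{eq:degE} and~\eqref{eq:degW} this gives condition (c) and the equality $\deg E=\deg W=0$.

\begin{lemma}
The graded Higgs bundle $E$ is stable.
\end{lemma}
\begin{proof}
Let $A\subset E$ be graded and $w$-invariant. Set
\[
L^p=\sum_{k\ge0}w^kA^{p+k}_{<p+k}\subset M^p,\qquad W'=\sum_q\pi(A^q_{<q}).
\]
Then $L^p\otimes K=A^p$ and $L^p\cap E^p_u=A^p_u$. The terms of $W'$ with $q<p$ lie in $G_{<p-1}$, so $L^p/A^p_u\simeq W'/(G_u\cap W')$. For generic $s$ we have
\[
\chi(L^p(s))\le\dim H^0(L^p(s))\le\dim(F^p(s)\cap W').
\]
By~\eqref{eq:degE} and~\eqref{eq:degW} we get $\deg A\le\deg W'$.

Suppose that $\deg A\ge0$. Then $W'$ is $0$ or $W$, and both inequalities above are equalities. If $W'=W$, then $L^p$ contains $H^0(M^p(s))$ for generic $s$. So $L^p=M^p$ and $A=E$. If $W'=0$, then $H^0(L^p(s))=0$ for every real $s$, because $\pi$ is injective on this space. Hence any summand $R(\alpha,\beta)$ of $L^p$ has $\alpha>\beta$. But $H^1(L^p(s))=0$ for generic $s$, so there are no such summands, and $A=0$.
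\end{proof}

\subsection{From Higgs bundles to linear data}
Let $E$ be stable and not Kummer. We must show that it arises from the above construction.

Put $M^p=0$ for $p\gg0$ and define the other $M^p$ by~\eqref{eq:push}, using descending induction. Inductively, $E^p_{<p}$ embeds into $M^p$ with torsion quotient. So $M^p\otimes K=E^p$, and $M^p$ is a parabolic module. The natural map $M^p\to M^{p-1}$ agrees with $w$ on $D^p$, and we denote it by $w$. Its kernel lies in $D^p$. For $p\ll0$ these maps are isomorphisms of torsion modules. Let $W$ be their common value, and let $\pi:M^p\to W$ be given by a large power of $w$.

\begin{lemma}
Each $M^p$ is positive, and $\pi$ is injective on $H^0(M^p(s))$ for all $s$.
\end{lemma}
\begin{proof}
Suppose that $0\ne e\in H^0(M^p(s))$ and $we=0$. Then $e\in D^p$, so $\ord_xe\ge0$ for $x\in\C^*$. Also $\ord_0e+\ord_\infty e\ge0$. The line $Ke$ is invariant, so by stability $E=Ke$ and all these inequalities are equalities. Then $E$ is Kummer, a contradiction. This proves injectivity.

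Assume that $M^{p+1}$ is positive but $M^p$ has a summand $R(\alpha,\beta)=Re$ with $\alpha\ge\beta$. This summand has no sections for generic $s$, so the projection onto it kills $wM^{p+1}$. Thus $Ke$ is a quotient of $E$ by an invariant subspace. The image of $E^p_{<p}$ lies in $Re$, so for the quotient structure $\ord_xe\le0$ at all $x\in\C^*$. Hence this quotient has degree at most $\beta-\alpha\le0$. Again stability forces $E$ to be Kummer.
\end{proof}

By Lemma~\ref{lm:ccc}, $M^p$ corresponds to the family $F^p(s):=\pi H^0(M^p(s))$. These families form a filtration $F$, which is not constant because $E\ne0$.

Define $G$ by~\eqref{eq:G}. The first isomorphism in~\eqref{eq:quot} holds by construction. The second holds for $p\ll0$. If $M^p/D^p\simeq W/G_{<p-1}$, then $M^p/E^p_u\simeq W/G_u$ for $u\in[p-1,p)$, which gives~\eqref{eq:quot} for $p+1$. So~\eqref{eq:quot}, \eqref{eq:Eu}, and~\eqref{eq:chi} hold for all $p$.

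For $e$ in the localization of $E^p_u$ at $x\in\C^*$ we have $te\in D^p_x$, and so $t\pi(e)=\pi(wte)\in G_{u-1}$. Thus $(W,Z,F,G)$ is a linear datum. It has degree zero by~\eqref{eq:chi}.

We also note that $\pi^{-1}(G_p)\subset M^p$ is torsion-free. Indeed, by~\eqref{eq:quot} its elements have the form $e'+we$ with $e'\in E^p_{<p}$ and $e\in E^{p+1}_p$. If such an element vanishes in $E^p$, then $e\in D^{p+1}$, so it vanishes in $M^p$.

\begin{lemma}
The datum $(W,Z,F,G)$ is stable.
\end{lemma}
\begin{proof}
Let $W'$ be an invariant subspace. Let $L^p\subset M^p$ be generated by the spaces $H^0(M^p(s))\cap\pi^{-1}(W')$ with generic $s$. Then $L^p$ is positive, so $\chi(L^p(s))=\dim(F^p(s)\cap W')$ for generic $s$. The subspace $A=\bigoplus L^p\otimes K$ is $w$-invariant. We have injections with finite-dimensional cokernels
\[
L^p\cap E^p_u\to A^p_u,\qquad L^p/(L^p\cap E^p_u)\to W'/(G_u\cap W').
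\]
By~\eqref{eq:degE} and~\eqref{eq:degW} they give $\deg A\ge\deg W'$.

Suppose that $\deg W'\ge0$. Then $A$ is $0$ or $E$, and both injections are bijective for all $p$ and $u$. If $A=E$, then $E^p_{<p}\subset L^p$ for all $p$, so $W'=W$.

If $A=0$, then all $L^p$ are torsion modules. We show by descending induction that they vanish. If $L^{p+1}=0$, then the second bijection, for the index $p+1$ and $u=p$, gives $W'\subset G_p$. So $L^p$ lies in the torsion-free module $\pi^{-1}(G_p)$, and $L^p=0$. For $p\ll0$ we have $L^p=W'$, so $W'=0$.
\end{proof}

The construction of Section~\ref{sect:toHiggs}, applied to this datum, returns $E$. Theorem~\ref{th:lin} follows.\qed

\section{Proof of Theorems~\ref{th:nec} and~\ref{th:refl}}\label{sect:refl}
\subsection{Necessity}
Condition (b) of Definition~\ref{def:type} determines each function $\#\{i:\rho_i(s)\ge p\}$ up to a constant, and condition (c) determines the constant. These functions and the jumps determine $\rho$. So the type of a variation is unique, and Theorem~\ref{th:nec} follows from Theorem~\ref{th:lin} and the next proposition.

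\begin{proposition}\label{pr:adm}
The type of a stable linear datum satisfies~\eqref{eq:maj}, and its system of zigzags is connected. If $F$ is constant, then $N=1$ and $c_1\in\Z$.
\end{proposition}
\begin{proof}
The equality in~\eqref{eq:maj} says that $\deg W=0$. Refine $G$ to a $Z$-invariant complete flag. The degree of its member of dimension $j$ is at least the sum of the $j$ smallest $\lambda_i$ minus the sum of the $j$ smallest $c_i$. For $0<j<N$ this degree is negative, which gives the inequalities in~\eqref{eq:maj}.

Suppose that a set $I$ with $|I|=j$ violates connectedness. Then each $F(s)$ has a member of dimension $j$, and this member does not change at the jumps. It is therefore constant and $Z$-invariant. Its degree is at least $\lambda_1+\ldots+\lambda_j$ minus the sum of the $j$ largest $c_i$. This is positive, a contradiction.

If $\rho$ is constant and connected, then all $\lambda_i$ are equal to one integer, and~\eqref{eq:maj} forces $N=1$.
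\end{proof}

The next lemma does not use the condition on the nilpotent part of $Z$.

\begin{lemma}\label{lm:Schur}
Let $(W,Z,F,G)$ be stable and let $n\in\Z$. Suppose that $\phi$ commutes with $Z$, and that $\phi F^p(s)\subset F^{p+n}(s)$ and $\phi G_u\subset G_{u+n}$ for all $p,s,u$. Then $\phi$ is zero or invertible. In particular, $\phi$ is a scalar if $n=0$, and $\phi=0$ if $n=1$.
\end{lemma}
\begin{proof}
Otherwise $0>\deg\phi(W)\ge\deg(W/\ker\phi)>0$. For $n=0$ apply this to $\phi$ minus an eigenvalue. For $n=1$ note that $\phi$ is nilpotent.
\end{proof}

\subsection{Varieties of flags}
Fix an admissible type and use the notation of Section~\ref{sect:spline}. Set
\[
\cY=\{(Z,F_1,\ldots,F_m):(F_{k-1},F_k)\in\Omega_k\text{ for }1\le k\le m\}\subset\GL_N\times\prod_{k=1}^m\Fl_k,
\]
where $F_0:=ZF_m$. Let $f:\cY\to\GL_N$ be the projection. A point of $\cY$ defines a step function $F$ with $F(s+1)=Z^{-1}F(s)$ and with value $F_k$ on $(s_k,s_{k+1})$.

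To specify a point of $\cY$, choose $F_0$, then choose $F_1,\ldots,F_m$ successively in Schubert varieties, and finally choose $Z$ in a coset of a parabolic subgroup. The dimensions of these Schubert varieties add up to $d=d(\rho)$. So $\cY$ is irreducible of dimension $N^2+d$. Fixing the orbits of all the pairs $(F_{k-1},F_k)$ divides $\cY$ into smooth strata. The open stratum $\cY^\circ$ consists of the points whose system of zigzags is $\rho$.

\begin{lemma}\label{lm:transv}
Let $\fa\subset\mathfrak{gl}_N$ be a linear subspace. Suppose that at a point $(Z,F_\bullet)$ the restriction of $f$ to its stratum is not transverse to $Z+\fa$. Then there is a matrix $\psi\ne0$ that commutes with $Z$ and satisfies $\operatorname{tr}(\psi\fa)=0$ and $\psi ZF_k^p\subset F_k^{p+1}$ for all $k,p$.
\end{lemma}
\begin{proof}
Choose $\psi\ne0$ orthogonal, for the trace form, to $\fa$ and to the image of the differential. By equivariance this image contains $[\mathfrak{gl}_N,Z]$, so $\psi$ commutes with $Z$. If $g$ stabilizes $F_k$, then $(Zg^{-1},F_1,\ldots,F_k,gF_{k+1},\ldots,gF_m)$ lies in the same stratum. So $\psi Z$ is orthogonal to the Lie algebra of the stabilizer of $F_k$. This is the last condition.
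\end{proof}

We will use transversality in the following way. Suppose it holds at all points of an open subset $U$ of $f^{-1}(Z+\fa)$. Then $U$ meets each stratum in a smooth variety of the expected dimension. On the other hand, every component of $U$ has dimension at least $d+\dim\fa$. Hence
\begin{equation}\label{eq:pure}
U\text{ has pure dimension }d+\dim\fa,\text{ and }U\cap\cY^\circ\text{ is smooth and dense in }U.
\end{equation}

\begin{proposition}\label{pr:Y}
Let $Z\in T$ have distinct eigenvalues. Then $Y=f^{-1}(Z)$ is irreducible of dimension $d$, and $Y^\circ=Y\cap\cY^\circ$ is smooth and dense in $Y$. At a general point of $Y$, every $F_k^p$ is in general position with respect to every coordinate subspace.
\end{proposition}
\begin{proof}
No non-zero nilpotent matrix commutes with $Z$. So Lemma~\ref{lm:transv} gives transversality for $\fa=0$, and~\eqref{eq:pure} applies to $Y$.

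The pairs of complete flags refining a pair in $\Omega_k$ form the closure of one $\GL_N$-orbit. It corresponds to a permutation $\sigma_k$. Concatenate reduced words for $\sigma_1,\ldots,\sigma_m$ to get a word $i_1,\ldots,i_n$.

Every $i\in\{1,\ldots,N-1\}$ occurs in this word. Otherwise, for each $k$, any two complete flags refining $F_{\rho^{(k-1)}}$ and $F_{\rho^{(k)}}$ would have the same $i$-dimensional member. This would be a coordinate subspace belonging to all the filtrations $F_{\rho^{(k)}}$, and $\rho$ would not be connected.

Let $\tilde Y$ be the projective variety of sequences of complete flags $B_0,\ldots,B_n$ such that $B_0=ZB_n$ and such that $B_{j-1}$, $B_j$ differ at most in dimension $i_j$. It maps onto $Y$. The proof of Lemma~\ref{lm:transv}, applied to the smooth variety of all such sequences with variable $Z$, shows that $\tilde Y$ is a fiber of a map to $\GL_N$ that is a submersion along $\tilde Y$. So $\tilde Y$ is smooth.

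A $T$-fixed point of $\tilde Y$ is a sequence of coordinate flags. It is given by permutations $g_0,\ldots,g_n=g_0$, where $g_j$ is either $g_{j-1}$ or its product with the $i_j$-th simple reflection. In the tangent character the contributions of the choices of $B_0$ and $Z$ cancel against that of $\GL_N$. So the tangent weights are $-g_j(a_{i_j})$, $1\le j\le n$, where the $a_i$ are the simple roots.

By the Bia\l ynicki-Birula decomposition, every connected component of $\tilde Y$ has a fixed point at which all these weights are negative roots. At such a point $g_j$ is either equal to $g_{j-1}$ or shorter. Since $g_n=g_0$, all the $g_j$ coincide. Since every simple root occurs, they are all equal to the identity. Thus $\tilde Y$ is connected, and $Y$ is irreducible.

Finally, $\tilde Y$ contains every constant sequence of coordinate flags. So each of the finitely many open conditions of general position holds somewhere on $Y$.
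\end{proof}

\subsection{End of proof of Theorem~\ref{th:refl}}
Put $Z=\operatorname{diag}(z_1,\ldots,z_N)$ and $G_u=\Span\{e_i:c_i\le u\}$. The isomorphism classes of linear data of type $\tau$ are the $T$-orbits in $Y^\circ$. The invariant subspaces are the coordinate subspaces $W_I$. At a general point of $Y^\circ$, Proposition~\ref{pr:Y} gives
\[
\deg W_I=\lambda_{N-|I|+1}+\ldots+\lambda_N-\sum_{i\in I}c_i.
\]
For $0<|I|<N$ this is negative, by~\eqref{eq:maj} applied to the complement of $I$. So the stable points form a non-empty open subset of $Y^\circ$. By Lemma~\ref{lm:Schur}, $T/\C^*$ acts freely on it. By the Hilbert--Mumford criterion its points are stable for a linearization given by a rational approximation of the numbers $\delta_k$ and $c_i$. Hence the quotient is a smooth irreducible variety of dimension $d-N+1$. Now apply Theorem~\ref{th:lin}.\qed

\section{Proof of Theorem~\ref{th:gen}}\label{sect:gen}
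We keep the notation of Sections~\ref{sect:spline} and~\ref{sect:refl}. Let $B\subset\GL_N$ be the group of upper triangular matrices, and let $\fn$ be the space of strictly upper triangular matrices. Put $\bz=\operatorname{diag}(z_1,\ldots,z_N)$, and let $B_\bz$ and $\fn_\bz$ be its centralizers in $B$ and $\fn$. Let $\fu\subset\fn_\bz$ be spanned by the matrix units $e_{ij}\in\fn_\bz$ with $(i,j)\notin\Delta$. This subspace is $B_\bz$-invariant.

For a non-decreasing $y\in H$ set
\[
G^y_u=\Span\{e_i:y_i\le u\},\qquad\fu(y)=\Span\{e_{ij}:z_i=z_j,\ y_j>y_i+1\}.
\]
Call a point of $f^{-1}(B)$ \emph{$y$-stable} if $(\C^N,Z,F,G^y)$ satisfies the stability inequalities, and define $y$-semistability in the same way. The degree of a non-zero proper invariant subspace is one of finitely many affine functions of $y$, each of which vanishes on a wall. So off the walls stability equals semistability and depends only on the chamber. For $y$ close to $c$, a $c$-stable point is $y$-stable, and a $y$-stable point is $c$-semistable. Every point of $f^{-1}(\bz+\fu)$, taken with $G^c$, is a linear datum.

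\begin{lemma}\label{lm:transv2}
At a $y$-stable point, the restriction of $f$ to the stratum is transverse to $Z+\fn$. If $Z\in\bz+\fn_\bz$, it is transverse to $Z+\fu(y)$.
\end{lemma}
\begin{proof}
Otherwise take $\psi$ as in Lemma~\ref{lm:transv}. In the first case $\psi$ is upper triangular. In the second case it commutes with the semisimple part $\bz$ of $Z$, and $\psi_{ji}=0$ whenever $e_{ij}\in\fu(y)$. In both cases $\psi ZG^y_u\subset G^y_{u+1}$. So $\psi Z=0$ by Lemma~\ref{lm:Schur}, a contradiction.
\end{proof}

\subsection{The function $P_\tau$ as an intersection number}
\begin{proposition}\label{pr:int}
Let $y\in H$ be strictly increasing and lie on no wall. If $P_\tau(y)\ne0$, then $f^{-1}(\bz+\fu)$ contains a $y$-stable point. The converse holds if $\fu(y)=\fu$.
\end{proposition}
\begin{proof}
Let $\cQ$ be the quotient by $B$ of the set of $y$-stable points in $f^{-1}(B)$. It can be constructed as a GIT quotient by $\GL_N$ of the variety of points of $\cY$ together with a $Z$-invariant complete flag. This variety is projective over $\GL_N$. We use the relatively ample class
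\[
\omega_y=-\sum_{k=1}^m\delta_k\sum_pp\,c_1(\gr^pF_k)+\sum_iy_ix_i,
\]
where $x_i$ is the Chern class of the $i$-th graded piece of the complete flag. We may replace the real coefficients by nearby rational ones without changing stability.

A one-parameter subgroup has a limit exactly when its filtration is $Z$-invariant. Its Hilbert--Mumford weight is then a positive combination of the numbers $-\deg W'$ over the members $W'$ of that filtration. So by the Hilbert--Mumford criterion~\cite{GHH}, GIT stability and semistability both agree with $y$-stability. By Lemma~\ref{lm:Schur} the stabilizers consist of scalars. The quotient is projective over the space of characteristic polynomials. Hence the diagonal of $Z$ gives a projective morphism $\cQ\to T$. The classes $\omega_y$ and $x_i-x_j$ descend to $\cQ$, and $\omega_y$ is ample on the fibers $Q_\zeta$.

By Lemma~\ref{lm:transv2} and~\eqref{eq:pure}, every fiber has pure dimension $d-N+1$, and $\cQ\to T$ is smooth at the generic points of every fiber. By conservation of number~\cite[Ch.~10]{Ful}, the intersection numbers of these classes on $Q_\zeta$ do not depend on $\zeta$.

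If $\zeta$ has distinct entries, then $Q_\zeta$ is the reduction of $Y=f^{-1}(\zeta)$ by $T$ at the level $y$. The group $T/\C^*$ acts on $Y$ generically freely, by the proof of Theorem~\ref{th:refl}. We apply the Duistermaat--Heckman theorem~\cite{DH}, passing to an equivariant resolution if $Y$ is singular. It says that the volume of the reduction is a compactly supported function of the level, polynomial on each chamber, whose Laplace transform is the equivariant volume of $Y$.

Now $Y\subset\prod_k\Fl_k$ is the preimage of $\prod_k\Omega_k$ under a $T$-equivariant map, and this preimage is generically transverse by Lemma~\ref{lm:transv}. So its class restricts to $\prod_kS_k(v_{k-1},v_k)$ at the fixed point $(F_{v_1},\ldots,F_{v_m})$. Localization on $\prod_k\Fl_k$ shows that the equivariant volume of $Y$ is the right-hand side of~\eqref{eq:laplace}. Thus $\vol_\rho$ has the stated properties, and
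\[
\vol_\rho(y)=\int_{Q_\bz}e^{\omega_y},\qquad P_\tau(y)=\int_{Q_\bz}e^{\omega_y}\prod_{(i,j)\in\Delta}(x_i-x_j).
\]

The semisimple part of a matrix in $\bz+\fn$ is $B$-conjugate to $\bz$. So $Q_\bz$ is the quotient by $B_\bz$ of the set of $y$-stable points in $f^{-1}(\bz+\fn_\bz)$. The $B_\bz$-module $\fn_\bz/\fu$ defines a vector bundle on $Q_\bz$ with top Chern class $\prod_\Delta(x_i-x_j)$. The class of $Z-\bz$ is a section of this bundle. Its zero set $X$ is the image of the $y$-stable points of $f^{-1}(\bz+\fu)$. If $X$ is empty, then $P_\tau(y)=0$.

Suppose that $\fu(y)=\fu$ and that $X$ is not empty. By Lemma~\ref{lm:transv2} and~\eqref{eq:pure}, $X$ has pure codimension $|\Delta|$. So the top Chern class is represented by a positive cycle with support $X$, see~\cite[Prop.~14.1]{Ful}. Since $\omega_y$ is ample, $P_\tau(y)>0$.
\end{proof}

\subsection{Proof of parts (a) and (b)}
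Take a stable linear datum of type $\tau$. Lift homogeneous Jordan bases of the spaces $\gr^GW_x$ to a basis of $W$, numbered like the triples. In this basis $G=G^c$ and $Z\in\bz+\fu$. For small $\varepsilon>0$ and a generic strictly increasing $\eta$ in $(0,1)^N$, put
\[
y_i=c_i+\varepsilon l_i-\varepsilon^2c_i+\varepsilon^3\eta_i+\mathrm{const},
\]
with the constant chosen so that $y\in H$. Then $y$ is strictly increasing, lies on no wall, and satisfies $\fu(y)=\fu$. Our point is $y$-stable, so $P_\tau(y)\ne0$ by Proposition~\ref{pr:int}. This proves (a) and the necessity in (b).

Conversely, suppose that $c$ lies on no wall and that $P_\tau$ is a non-zero polynomial near $c$. Apply Proposition~\ref{pr:int} to a suitable $y$ in the chamber of $c$. We see that the $c$-stable points form a non-empty open subset $U$ of $f^{-1}(\bz+\fu)$. We have $\fu(c)\subset\fu$. So Lemma~\ref{lm:transv2} and~\eqref{eq:pure} show that $U\cap\cY^\circ$ is not empty, and that $Z-\bz$ defines a submersion $U\cap\cY^\circ\to\fu/\fu(c)$.

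It remains to check that a general element $J\in\fu/\fu(c)$, viewed as an operator of degree $-1$ on $\gr^G\C^N$, has the strings of $\tau$. For every $J$ the kernel of $J^k$ contains $\Span\{e_i:l_i<k\}$. Equality holds for the operator defined by the strings of $\tau$, hence also for a general $J$. The graded dimensions of these kernels in each $\gr^GW_x$ determine the strings. So there is a stable linear datum of type $\tau$, and Theorem~\ref{th:lin} gives (b).

\subsection{Proof of part (c)}
By semisimplicity and (a), the spectrum of a variation is a sum of the required form. Conversely, let $\tau$ be effective. We construct a variation with the spectrum of $\tau$.

Proposition~\ref{pr:int} gives a $c$-semistable point of $f^{-1}(\bz+\fu)$. Choose a maximal chain of invariant subspaces of degree zero in this linear datum. Its successive quotients are stable linear data. By Proposition~\ref{pr:adm}, those with constant $F$ have no jumps and an integral $c_1$, so they contribute nothing to a spectrum. Let $V'$ be the direct sum of the variations corresponding to the other quotients. The dimensions of the spaces $\gr^G_uW_x$ are additive. Hence $V'$ has the required numbers $\nu^p_{x,\gamma}$ for $x\in\C^*$ and $\gamma\ne0$.

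By~\eqref{eq:gr}, the numbers $\nu^p_{0,s}$ and $\nu^p_{\infty,-s\bmod1}$ of a linear datum are
\[
\dim F^p(s\pm)-\dim\bigl(F^p(s-)\cap F^p(s+)\bigr).
\]
The first term is constant on $\cY$ and additive along the chain. The dimension of the intersection can only grow when we pass from $\cY^\circ$ to its boundary, and when we pass to the direct sum of the quotients. So these two numbers for $V'$ fall short of those for $\tau$ by the same integer $n_{p,s}\ge0$. For all $p$ and $s\in[0,1)$, add to $V'$ exactly $n_{p,s}$ copies of the Kummer variation of Hodge degree $p$ with monodromy $\E(s)$ at $0$. The resulting variation has the spectrum of $\tau$.\qed

\end{document}
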